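\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Grig}{\mathfrak{G}}
\newcommand{\dd}{\,\textnormal{d}}
\DeclareMathOperator{\Var}{Var}

\title{Tight first-passage times on graphs of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of a rooted graph i.i.d.\ nonnegative weights, and let $Z_n$ be the passage time from the root to the sphere of radius $n$. Benjamini and Zeitouni proved that $Z_n$ has tight fluctuations on a class of graphs of exponential growth. They asked for a subexponential example that is tight, or that at least has smaller variance than $\Z^2$. We construct a planar graph of bounded degree, all of whose balls of radius $r$ have volume at most $\exp((\log r)^{2+o(1)})$, on which the fluctuations are tight for every weight distribution. This graph is not a Cayley graph. Among Cayley graphs of subexponential growth, we show that the variance of $Z_n$ can be made smaller than any prescribed function tending to infinity.
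\end{abstract}

\section{Introduction}

This paper concerns the amount of room that a graph needs in order for first-passage percolation (FPP) to have bounded fluctuations. Let $G$ be an infinite connected graph of bounded degree with a root $o$. Let $(t_e)$ be i.i.d.\ weights with values in $[0,\infty)$, indexed by its edges. The passage time $T(x,y)$ is the infimum of $\sum_{e\in\gamma}t_e$ over paths $\gamma$ from $x$ to $y$. Writing $S_n$ for the set of vertices at graph distance $n$ from $o$, we set
\[
Z_n=\min_{x\in S_n}T(o,x).
\]

\begin{df}
Let $B(x,r)$ be the ball of radius $r$ about $x$ in the graph distance.
\begin{enumerate}
\item The growth function of $G$ is $V(r)=\sup_x\#B(x,r)$. The growth is subexponential if $\log V(r)=o(r)$.
\item $G$ is tight for a given weight distribution if there are numbers $q_n$ such that the sequence $(Z_n-q_n)$ is tight.
\end{enumerate}
\end{df}

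Because of the supremum over $x$, subexponential growth forbids large binary trees anywhere in $G$, however far they are from the root. We consider the following problem.
\begin{center}
{\it Does tightness require exponential growth?}
\end{center}
It is meant for distributions such as the exponential. If $t_e$ has a large atom at its minimum, then oriented percolation of the minimal edges makes even $\Z^2$ tight.

Dekking and Host \cite{DH} proved tightness on regular trees by comparing $Z_{n+1}$ with the minimum of two independent copies of $Z_n$. Benjamini and Zeitouni \cite{BZ} extended the argument to graphs containing two disjoint copies of themselves, and Benjamini and Maillard \cite{BM} adapted it to point-to-point times on products with a tree. Such graphs grow exponentially. In \cite[Question~3]{BZ}, Benjamini and Zeitouni ask which Cayley graphs are tight. As a first step they ask for a subexponential example that is tight, or whose variance is merely smaller than on $\Z^2$.

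The known bounds in subexponential settings are far from this. On $\Z^2$ with exponential weights, point-to-point times at distance $n$ have variance at least $c\log n$ \cite{NP,PP}, and the predicted order is $n^{2/3}$. For two-valued weights, the upper bound $Cn/\log n$ was proved on $\Z^d$ in \cite{BKS} and carried over to nilpotent groups in \cite{BT}. Bounds of the form $n^{1-\varepsilon}$ were obtained recently for rotationally invariant continuum models \cite{AB,BSS}. For diamond hierarchical lattices, which have unbounded degrees, physicists predict that the fluctuation exponent decreases with the branching number, and that the law approaches a Gumbel distribution as this number tends to infinity \cite{DG,HT}.

We write $u\wedge v$ and $u\vee v$ for the minimum and maximum of $u$ and $v$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

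\subsection{Main results}
\subsubsection{Tightness}

Our first result shows that quasi-polynomial growth is enough.

\begin{thm}\label{thm:tight}
There is an infinite rooted planar graph $G$ of maximum degree $4$ with the following properties.
\begin{enumerate}
\item[(a)] $V(r)\le\exp\big(C(\log r)^2(\log\log r)^3\big)$ for all large $r$.
\item[(b)] $G$ is tight for every weight distribution.
\item[(c)] If $p\ge1$ and $\E t_e^p<\infty$, then $\sup_n\E|Z_n-\E Z_n|^p<\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
One graph serves for all distributions, and (b) needs no moment or continuity assumption. Part (c) with $p=1$ gives tightness around the mean, which is the formulation used in \cite{BZ}. With $p=2$ it gives bounded variance.
\end{rem}

\subsubsection{Cayley graphs}

\begin{thm}\label{thm:cayley}
Let $\omega(n)$ be nondecreasing with $\omega(n)\to\infty$. There are a Cayley graph of subexponential growth and an integer $n_0$ such that, for every weight distribution with $\E t_e^2<\infty$,
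\[
\Var Z_n\le\omega(n)\,\E t_e^2\qquad\text{for all }n\ge n_0.
\]
\end{thm}

\begin{rem}
The choice $\omega(n)=\log\log n$ is already below the logarithmic lower bound on $\Z^2$. Thus the request in \cite{BZ} for small variance is met by a Cayley graph, and the request for tightness is met by a graph of bounded degree. We do not obtain a tight Cayley graph of subexponential growth; see Question~\ref{q:cayley}.
\end{rem}

\subsection{Sketch of proofs}
\subsubsection{Theorem~\ref{thm:tight}}

As with the diamond lattices of \cite{DG}, we build networks by placing copies of a smaller network in series and in parallel. Suppose that the crossing time of a network has lower tail $e^{-\beta s}$. Two copies in series have lower tail about $se^{-\beta s}$, whose logarithmic slope at height $1/M$ is $\beta(1-O(1/\log M))$. The minimum over $M$ parallel copies is governed by the tail at this height. We can therefore double the length while losing only a fraction $O(1/\log M)$ of the slope. If $M$ increases so that the losses are summable, the slope stays positive forever.

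A junction of $M$ parallel copies cannot be a binary tree, since that would make $V$ exponential. We separate its branch points by long networks built at earlier stages. These are inserted a great many times, so they must cause no loss of slope at all. The main estimate, Lemma~\ref{lem:series}, shows that this is so when the inserted network has a slightly steeper tail than the rest.

Instead of tail bounds, we propagate an inequality saying that the distribution function has no flat pieces in its lower tail. This approach to tightness is due to Bramson and Zeitouni \cite{BrZ}; see also \cite{Fang} for branching random walks that vary in time.

\subsubsection{Theorem~\ref{thm:cayley}}

On a Cayley graph without dead ends, moving the root by one step changes $Z_n$ by a bounded amount in $L^2$. Moving the starting point is also the first step in \cite{BKS}. We combine it with the Hoeffding decomposition to bound $\Var Z_n$ by the inverse of the Dirichlet eigenvalue of a ball. This is a finite-volume version of the standard proof that Bernoulli shifts of nonamenable groups have a spectral gap; see \cite{KT,LN}.

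We then need a subexponential group in which this eigenvalue decays very slowly. Subexponential groups with arbitrarily large F\o lner functions were first found by Erschler \cite{E}. We give a short construction, using the diagonal products of Kassabov and Pak \cite{KP}.

\section{Preliminary results}

The proof of Theorem~\ref{thm:tight} uses no outside results. For Theorem~\ref{thm:cayley} we need three. The first is the Hoeffding decomposition \cite{ES}.

\begin{thm}\label{thm:hoeffding}
Let $f\in L^2$ depend on finitely many weights. For a finite set $A$ of edges, put
\[
f_A=\sum_{A'\subseteq A}(-1)^{\#(A\setminus A')}\,\E[f\mid t_e,\ e\in A'].
\]
Then $\E f^2=\sum_A\E f_A^2$ and $f_\emptyset=\E f$. Moreover, $f_A=0$ if $A$ contains an edge on which $f$ does not depend.
\end{thm}

For a group $\Gamma$ with a finite symmetric list $\cS$ of generators, define
\[
\lambda_\Gamma(n)=\inf_\psi\frac{\sum_{x\in\Gamma}\sum_{s\in\cS}(\psi(x)-\psi(xs))^2}{\sum_{x\in\Gamma}\psi(x)^2},
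\]
where $\psi$ ranges over nonzero real functions supported in a ball of radius $n$.

\begin{thm}[Kesten \cite{K}]\label{thm:kesten}
If $\Gamma$ is nonamenable, then $\inf_n\lambda_\Gamma(n)>0$.
\end{thm}

Next, let
\[
\Lambda=\langle s_0,s_1,s_2,s_3\mid s_0^2=s_1^2=s_2^2=s_3^2=s_1s_2s_3=1\rangle=(\Z/2)*(\Z/2)^2 .
\]
This group has a nonabelian free subgroup of finite index, so it is nonamenable and residually finite. Its quotients will always be generated by the images of $s_0,\dots,s_3$. For a quotient $L$, let $R(L)$ be the subgroup of $(L\times L)\rtimes\Z/2$ generated by
\[
s_0\mapsto\text{the swap of the factors},\quad s_1\mapsto(s_0,s_2),\quad s_2\mapsto(s_0,s_3),\quad s_3\mapsto(1,s_1).
\]
These elements satisfy the relations of $\Lambda$, so $R(L)$ is again a quotient of $\Lambda$.

\begin{thm}[Grigorchuk \cite{G}]\label{thm:grig}
There is a quotient $\Grig$ of $\Lambda$, with all four generators nontrivial, that has subexponential growth and satisfies $R(\Grig)=\Grig$ as quotients of $\Lambda$.
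\end{thm}

\section{Proofs of Theorems}
\subsection{Proof of Theorem~\ref{thm:tight}}
\subsubsection{Steep distributions}

Given the weight distribution, fix $a>0$ such that the sum of two independent weights is at most $a$ with probability at least $0.99$. Let $\varphi(z)=1/(z\vee1)$.

\begin{df}
Let $0<\kappa\le1/10$ and $D\ge2$. A real random variable with distribution function $F$ belongs to $\cC(\kappa,D)$ if, whenever $F(t)>0$,
\begin{equation}\label{eq:class}
F(t+a)\ge F(t)\Big[1+\kappa-\kappa\,\varphi\Big(\log\frac1{F(t)}-D\Big)\Big].
\end{equation}
\end{df}

The inequality holds automatically when $\log(1/F(t))\le D+1$. The class becomes larger when $\kappa$ decreases or $D$ increases.

We first show that branching lowers $D$ and leaves $\kappa$ unchanged.

\begin{lem}[Parallel lemma]\label{lem:parallel}
Let $X\in\cC(\kappa,D)$, and let $\xi\ge0$ be independent of $X$ with $\prob(\xi\le a)\ge0.99$. Then the minimum of two independent copies of $X+\xi$ belongs to $\cC(\kappa,(D-\frac14)\vee2)$.
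\end{lem}

\begin{proof}
We may assume that $D\ge9/4$. Let $F$, $F_1$ and $F_2=F_1(2-F_1)$ be the distribution functions of $X$, of $X+\xi$ and of the minimum.

If $F_1(t)\le0.9F(t)$, then $F_1(t+a)\ge0.99F(t)\ge1.1F_1(t)$. Otherwise $F(t-\xi)\le F(t)\le e^{0.11}F_1(t)$, and we apply \eqref{eq:class} at $t-\xi$ and take expectations. The two cases together show that
\begin{equation}\label{eq:conv}
X+\xi\in\cC(\kappa,D+0.11).
\end{equation}

Now fix $t$ with $g=F_1(t)>0$. Put $h=F_2(t)=g(2-g)$ and $z=\log(1/h)-(D-\frac14)$. We may assume that $z>1$. Then $g\le h\le e^{-2-z}<0.05$, so $\log(2-g)\ge0.66$ and
\[
\log(1/g)-D-0.11\ge z+\tfrac14 .
\]
By \eqref{eq:conv}, $F_1(t+a)\ge g+\eta$, where $\eta=\kappa g\big(1-\frac1{z+1/4}\big)\in[0,g]$. Since $2-2g-\eta\ge(2-g)(1-2g)$,
\[
F_2(t+a)-h\ge\eta(2-2g-\eta)\ge\kappa h\Big(1-\frac1{z+1/4}-2g\Big).
\]
Using $z^2e^{-z}\le4e^{-2}$, we have
\[
2g\le 2e^{-2-z}\le\frac1{5z^2}\le\frac1z-\frac1{z+1/4}.
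\]
Hence $F_2(t+a)-h\ge\kappa h(1-1/z)$, as required.
\end{proof}

Adding a slightly steeper variable raises $D$, but it also leaves $\kappa$ unchanged. For $0<\varepsilon\le1/2$, define the decreasing function
\[
K(\varepsilon)=100\,\varepsilon^{-1}\log(1/\varepsilon).
\]

\begin{lem}[Series lemma]\label{lem:series}
Let $0<\varepsilon\le1/2$ and $(1+\varepsilon)\kappa\le1/10$. If $X\in\cC(\kappa,D)$ and $Y\in\cC((1+\varepsilon)\kappa,2)$ are independent, then $X+Y\in\cC(\kappa,D+K(\varepsilon))$.
\end{lem}

\begin{proof}
Write $K=K(\varepsilon)$. Fix $t$ with $\pi=\prob(X+Y\le t)>0$, and put $\pi^+=\prob(X+Y\le t+a)$ and $z=\log(1/\pi)-D$. We may assume that $z>K+1$, and we must show that
\begin{equation}\label{eq:goal}
\frac{\pi^+}{\pi}\ge1+\kappa-\frac{\kappa}{z-K}.
\end{equation}

Let $F_X$ and $F_Y$ be the distribution functions, and let $Q(w)=\inf\{s:F_Y(s)\ge w\}$. For $u>0$ set
\[
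f(u)=F_X\big(t-Q(e^{-u})\big),\qquad f^+(u)=F_X\big(t+a-Q(e^{-u})\big).
\]
Then $\pi=\int_0^\infty f(u)e^{-u}\dd u$ and $\pi^+=\int_0^\infty f^+(u)e^{-u}\dd u$. We will bound $f^+$ from below in two ways.

The first bound uses $X$. Since $f$ is nondecreasing, $\pi\ge f(u)e^{-u}$. So $\log(1/f(u))-D\ge z-u$, and \eqref{eq:class} gives
\begin{equation}\label{eq:moveX}
f^+(u)\ge f(u)\big[1+\kappa-\kappa\varphi(z-u)\big]\qquad\text{for }u>0.
\end{equation}

The second bound uses $Y$. Define $\rho$ by $e^\rho=1+\kappa(1+\varepsilon/2)$, so that $\rho\le1/10$, and let $u_0=3+3/\varepsilon$. Let $u\ge u_0$ and $s=Q(e^{-u})$, so that $F_Y(s)\ge e^{-u}$. We claim that $F_Y(s+a)\ge e^{\rho-u}$. This is clear if $F_Y(s)\ge e^{\rho-u}$. If not, then $\log(1/F_Y(s))-2\ge3/\varepsilon$, and the claim follows from \eqref{eq:class} because $(1+\varepsilon)(1-\varepsilon/3)\ge1+\varepsilon/2$. Thus $Q(e^{\rho-u})\le Q(e^{-u})+a$. Replacing $u$ by $u+\rho$, we obtain
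\begin{equation}\label{eq:moveY}
f^+(u)\ge f(u+\rho)\qquad\text{for }u\ge u_0.
\end{equation}

We now choose the point at which to switch from one bound to the other. Let $\nu$ be the probability measure with density $f(u)e^{-u}/\pi$, and let $M(u)=\nu((u,\infty))$. Let $v$ be the first of the points $v_j=u_0+j\rho$, $j\ge0$, at which
\[
e^\rho M(v_j+\rho)\ge(1+\kappa)M(v_j),
\]
with $v=\infty$ if there is none. If $v<\infty$, then by \eqref{eq:moveY},
\[
\frac1\pi\int_v^\infty f^+(u)e^{-u}\dd u\ge e^\rho M(v+\rho)\ge(1+\kappa)M(v).
\]
Applying \eqref{eq:moveX} on $(0,v)$, we find in either case that
\begin{equation}\label{eq:cut}
\frac{\pi^+}{\pi}\ge1+\kappa-\kappa\int_0^v\varphi(z-u)\,\nu(\textnormal{d}u).
\end{equation}

Before $v$, the function $M$ decays exponentially. Indeed, $e^\rho\le1.1$ and $\rho\le1.25\kappa$, so
\[
(1+\kappa)e^{-\rho}=1-\tfrac12\kappa\varepsilon e^{-\rho}\le e^{-\varepsilon\rho/3}.
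\]
Hence $M(v_j)\le e^{-j\varepsilon\rho/3}$ whenever $v_j\le v$. As $e^{\varepsilon(u_0+\rho)/3}\le5$, it follows that
\[
\nu((u,v))\le5e^{-\varepsilon u/3}\quad\text{for all }u\ge0,\qquad\text{and so}\qquad\int_0^vu\,\nu(\textnormal{d}u)\le\frac{15}\varepsilon .
\]
We have $\varphi(z-u)\le1/z+2u/z^2$ for $u\le z/2$, and $\varphi\le1$ everywhere. Therefore
\[
\int_0^v\varphi(z-u)\,\nu(\textnormal{d}u)\le\frac1z+\frac1{z^2}\Big(\frac{30}\varepsilon+5z^2e^{-\varepsilon z/6}\Big).
\]
The function $5z^2e^{-\varepsilon z/6}$ decreases for $z\ge K$, and its value at $K$ is $5\cdot10^4\varepsilon^{44/3}\log^2(1/\varepsilon)\le1$. Since $30/\varepsilon+1\le K$, the integral is at most $1/z+K/z^2\le1/(z-K)$. With \eqref{eq:cut}, this proves \eqref{eq:goal}.
\end{proof}

\subsubsection{The graph}

A \emph{network} is a finite graph with a source and a sink, obtained from single edges by the following operations.
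\begin{itemize}
\item $H\cdot H'$ is formed from disjoint copies of $H$ and $H'$ by identifying the sink of $H$ with the source of $H'$.
\item $P(H)$ is formed from two disjoint copies of $H$ by joining a new source to both old sources, and both old sinks to a new sink.
\end{itemize}
The level of a vertex is its distance from the source, and the length $\ell(H)$ is the level of the sink. Edges join consecutive levels, and each vertex has at most two neighbors on each adjacent level.

For $k\ge0$, let
\[
\varepsilon_k=(k+2)^{-2},\qquad m_k=\lceil2^k(k+2)^{-3}\rceil,\qquad\delta_k=\varepsilon_k/m_k .
\]
Then $K(\varepsilon_k)\le C(k+2)^3$ and $K(\delta_k)\le C2^k$. We can therefore fix an integer $b$ so large that the numbers $d_k=2^k\big(b/4-\sum_{j<k}2^{-j}K(\varepsilon_j)\big)$ satisfy
\begin{equation}\label{eq:dk}
d_0=b/4,\qquad d_{k+1}=2d_k-2K(\varepsilon_k),\qquad d_k\ge2K(\delta_k)\ge2K(\varepsilon_k).
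\end{equation}

We define networks $W_k$ and operations $\Phi_k$ on networks. Let $W_0$ be a single edge, and let $\Phi_0=P^b$ be the $b$-fold iterate of $P$. Given $W_k$ and $\Phi_k$:
\begin{enumerate}
\item $W_{k+1}$ is obtained from $W_k$ by applying $H\mapsto\Phi_k(H\cdot H)$ exactly $m_k$ times;
\item $\Phi_{k+1}(H)=\Phi_k\big(\Phi_k(W_{k+1}\cdot H\cdot W_{k+1})\big)$.
\end{enumerate}

By induction, $W_k$ is symmetric under reversal, and $\Phi_k(H)$ consists of a rooted graph $U_k$, a copy of $H$ at each of its tips, and a reversed copy of $U_k$. Here $U_0$ is the binary tree of depth $b$, and its tips are its leaves. To obtain $U_{k+1}$, attach a copy of $U_k$ to each tip of $U_k$, and then a copy of $W_{k+1}$ to each new tip. The sinks of these last copies are the tips of $U_{k+1}$. Thus $U_k$ has
\[
N_k=2^{b2^k}
\]
tips, all on one level $h_k$, and $U_k$ is the part of $U_{k+1}$ up to that level.

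Our graph is the increasing union $G=\bigcup_kU_k$. It does not depend on the weight distribution, and its degrees are at most $4$. It is planar, because it is a tree in which some edges have been replaced by series-parallel networks.

\begin{proof}[Proof of Theorem~\ref{thm:tight}(a)]
Write $|H|$ for the number of edges of $H$, and let $e_k=|U_k|+|W_k|$. Since $|\Phi_k(H\cdot H)|=2|U_k|+2N_k|H|$, each of the $m_k$ steps defining $W_{k+1}$ multiplies $|U_k|+|H|$ by at most $2N_k$. Also $|U_{k+1}|=(1+N_k)|U_k|+N_k^2|W_{k+1}|$. Hence $e_{k+1}\le4N_k^2(2N_k)^{m_k}e_k$, and
\begin{equation}\label{eq:size}
\log e_k\le C\sum_{j<k}2^jm_j\le C4^k/k^3\qquad\text{for }k\ge1.
\end{equation}

Fix $k\ge1$. Call a copy of $W_k$, of $U_k$ or of the reversal of $U_k$ a \emph{block}. The \emph{ends} of a block are its source and sink, or its root and tips. By induction on $j\ge k$, both $W_j$ and $U_j$ are unions of blocks that meet only at their ends, and hence so is $G$.

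Every tip of $U_k$ is the far end of a pendant copy of $W_k$. Two ends of one block are therefore at distance at least $\ell(W_k)$ within it, and so any two ends are at least this far apart in $G$. A ball of radius $r<\ell(W_k)/2$ thus contains at most one end and is covered by at most four blocks. This gives $V(r)\le4e_k$.

For large $r$, take the least $k$ with $r<\ell(W_k)/2$. Then $2r\ge\ell(W_{k-1})\ge2^{m_{k-2}}$. So $2^k/k^3\le C\log r$, and $k\le C\log\log r$. By \eqref{eq:size},
\[
\log V(r)\le C(2^k/k^3)^2k^3\le C(\log r)^2(\log\log r)^3.\qedhere
\]
\end{proof}

\subsubsection{Passage times}

For a network $H$ and $0\le n\le\ell(H)$, let $Z(H,n)$ be the passage time in $H$ from the source to level $n$. It suffices to consider self-avoiding paths stopped when they first reach level $n$. Consequently
\begin{align}
Z(H\cdot H',n)&=Z\big(H,n\wedge\ell(H)\big)+Z\big(H',(n-\ell(H))\vee0\big),\label{eq:ser}\\
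Z(P(H),n)&=\min_{i=1,2}\Big[\xi_i+Z\big(H_i,(n-1)\wedge\ell(H)\big)\Big]\qquad(n\ge1).\label{eq:par}
\end{align}
Here $H_1$ and $H_2$ are the two copies of $H$. The variable $\xi_i$ is the weight of the edge entering $H_i$, plus the weight of the edge leaving it if $n=\ell(H)+2$. In each formula the variables on the right are independent.

Say that $H$ is \emph{$(\kappa,D)$-good} if $Z(H,n)\in\cC(\kappa,D)$ for all $0\le n\le\ell(H)$. Define
\[
\kappa_0=1/10,\qquad\kappa_{k+1}=e^{-2\varepsilon_k}\kappa_k,\qquad\kappa_*=\lim_k\kappa_k>0 .
\]

\begin{prop}\label{prop:good}
The following hold for every $k\ge0$.
\begin{enumerate}
\item[(i)] $W_k$ is $(\kappa_k,2)$-good.
\item[(ii)] If $\kappa\le\kappa_k$ and $H$ is $(\kappa,D)$-good, then $\Phi_k(H)$ is $(\kappa,(D-d_k)\vee2)$-good.
\item[(iii)] If $\kappa\le\kappa_{k+1}$ and $H$ is $(\kappa,D)$-good, then $W_{k+1}\cdot H\cdot W_{k+1}$ is $(\kappa,D+2K(\varepsilon_k))$-good.
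\end{enumerate}
\end{prop}

\begin{proof}
We begin with (i) and (ii) for $k=0$. The constant $0$ belongs to every class. For $t_e$, condition \eqref{eq:class} with $D=2$ needs checking only when $0<F(t)<e^{-3}$. In that case $t\ge0$, so $F(t+a)\ge0.99\ge1.1F(t)$. This proves (i). Statement (ii) follows from \eqref{eq:par} and $b$ applications of Lemma~\ref{lem:parallel}.

Now assume (i) and (ii) for some $k$. Let $H$ be $(\kappa,2)$-good with $\kappa\le\kappa_k$. By \eqref{eq:ser} and Lemma~\ref{lem:series} with $\varepsilon=\delta_k$, the network $H\cdot H$ is $(\kappa/(1+\delta_k),2+K(\delta_k))$-good. By (ii) and \eqref{eq:dk}, $\Phi_k(H\cdot H)$ is $(\kappa/(1+\delta_k),2)$-good. We repeat this $m_k$ times, starting from $W_k$. As $(1+\delta_k)^{m_k}\le e^{\varepsilon_k}$, we find that $W_{k+1}$ is $(e^{-\varepsilon_k}\kappa_k,2)$-good. This gives (i) for $k+1$.

If $\kappa\le\kappa_{k+1}$, then $(1+\varepsilon_k)\kappa\le e^{-\varepsilon_k}\kappa_k$. So two applications of Lemma~\ref{lem:series} with $\varepsilon=\varepsilon_k$ give (iii) for $k$. Applying (iii) and then (ii) twice, we see that $\Phi_{k+1}(H)$ is $(\kappa,(D+2K(\varepsilon_k)-2d_k)\vee2)$-good. By \eqref{eq:dk}, this is (ii) for $k+1$.
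\end{proof}

Beyond level $h_k$, the graph $G$ splits into $N_k$ disjoint isomorphic branches, one for each tip of $U_k$. For $n\ge h_k$, let $Y_1,\dots,Y_{N_k}$ be the passage times within these branches from their tips to $S_n$. They are i.i.d.\ and independent of the weights in $U_k$, and $Z_n\ge\min_iY_i$.

\begin{lem}\label{lem:uniform}
For all $n$, we have $Z_n\in\cC(\kappa_*,2)$. For all $k$ and $n\ge h_k$, we have $Y_1\in\cC(\kappa_*,2)$.
\end{lem}

\begin{proof}
Take $j>k$ with $h_j\ge n$. Up to level $n$, the graph $G$ coincides with $\Phi_j(W_0)$, which is $(\kappa_*,2)$-good by Proposition~\ref{prop:good}. This proves the first assertion.

For the second, put $H_j=W_0$ and $H_i=\Phi_i(W_{i+1}\cdot H_{i+1}\cdot W_{i+1})$ for $i<j$. Then $\Phi_{i+1}(H_{i+1})=\Phi_i(H_i)$, so $\Phi_j(W_0)=\Phi_k(H_k)$. Hence $Y_1$ has the law of $Z(H_k,n-h_k)$. Since $d_i\ge2K(\varepsilon_i)$, parts (iii) and (ii) of Proposition~\ref{prop:good} show by downward induction that every $H_i$ is $(\kappa_*,2)$-good.
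\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(b) and (c)]
Let $\theta=e^{-4}$. For any variable in $\cC(\kappa_*,2)$, \eqref{eq:class} gives
\begin{equation}\label{eq:ratio}
F(t+a)\ge(1+\kappa_*/2)F(t)\qquad\text{whenever }F(t)\le\theta .
\end{equation}
Let $q_n=\inf\{t:\prob(Z_n\le t)\ge\theta\}$, which is nonnegative. Applying \eqref{eq:ratio} to $Z_n$ yields the lower tail bound
\begin{equation}\label{eq:lower}
\prob(Z_n<q_n-ia)\le(1+\kappa_*/2)^{-i},\qquad i=0,1,2,\dots
\end{equation}

For the upper tail, let $\tau_k$ be a sum of $h_k$ independent weights. We claim that for all $n$, $k$ and $s>0$,
\begin{equation}\label{eq:upper}
\prob\big(Z_n>q_n+Ca2^k+s\big)\le\big(e^{-\theta N_k/2}+\prob(\tau_k>s)\big)^2 .
\end{equation}
The root divides $G$ into two edge-disjoint halves. If $n<h_k$, then \eqref{eq:upper} follows by using one fixed path in each half.

Suppose that $n\ge h_k$. Since $Z_n\ge\min_iY_i$, a union bound gives $\prob(Y_1\le q_n)\ge\theta/N_k$. As $\log N_k\le C2^k$, iterating \eqref{eq:ratio} shows that
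\[
\prob(Y_1\le q_n+Ca2^k)\ge\theta .
\]
So, except with probability $e^{-\theta N_k/2}$, a given half contains a tip with $Y_i\le q_n+Ca2^k$. Join $o$ to the first such tip by a predetermined path of $h_k$ edges. Given the $Y_i$, the weight of this path has the law of $\tau_k$. The two halves are independent, and \eqref{eq:upper} follows.

Choosing first $k$ and then $s$ large in \eqref{eq:upper}, and using \eqref{eq:lower}, we obtain (b).

For (c), let $s$ be large and take the least $k$ with $N_k\ge(\log s)^2$. Then $N_k=N_{k-1}^2\le(\log s)^4$, so $2^k\le C\log\log s$. By \eqref{eq:size}, $h_k\le e_k\le s^{1/8}$. Markov's inequality now gives $\prob(\tau_k>s)\le s^{-7p/8}\,\E t_e^p$. By \eqref{eq:upper}, for all $s$ above a threshold independent of $n$,
\[
\prob(Z_n>q_n+2s)\le s^{-3p/2}.
\]
Together with \eqref{eq:lower}, this shows that $\sup_n\E|Z_n-q_n|^p<\infty$. Since $p\ge1$, the differences $\E Z_n-q_n$ are bounded, and (c) follows.
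\end{proof}

\subsection{Proof of Theorem~\ref{thm:cayley}}

We root each Cayley graph at the identity. It has \emph{no dead ends} if, for every $n$, each vertex of $S_n$ has a neighbor in $S_{n+1}$.

\begin{prop}\label{prop:spectral}
If the Cayley graph of $(\Gamma,\cS)$ has no dead ends and $\E t_e^2<\infty$, then
\[
\lambda_\Gamma(n)\Var Z_n\le8\,\#\cS\;\E t_e^2 .
\]
\end{prop}

\begin{proof}
Let $Z_n(x)$ be the passage time from $x$ to the sphere of radius $n$ about $x$. Both $Z_n(x)$ and a choice of optimal path are determined by the weights inside $B(x,n)$. The path can be extended by an edge leaving this ball, and the weight of that edge is independent of the weights inside. So the increment $I(x)=Z_{n+1}(x)-Z_n(x)\ge0$ satisfies $\E I(x)^2\le\E t_e^2$.

Let $s\in\cS$. A vertex at distance $n+1$ from $s$ is at distance at least $n$ from $o$, so $Z_n(o)-Z_n(s)\le t_{\{o,s\}}+I(s)$. The same holds with $o$ and $s$ interchanged. Bounding the positive and negative parts separately gives
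\[
\E\big(Z_n(o)-Z_n(s)\big)^2\le8\,\E t_e^2 .
\]

For a finite nonempty set $A$ of edges, let $\psi_A(x)=\|(Z_n(x))_A\|_2$. By Theorem~\ref{thm:hoeffding} and the triangle inequality in $L^2$,
\begin{equation}\label{eq:twosums}
\Var Z_n=\sum_{A\ne\emptyset}\psi_A(o)^2,\qquad\sum_{A\ne\emptyset}\sum_{s\in\cS}\big(\psi_A(o)-\psi_A(s)\big)^2\le8\,\#\cS\;\E t_e^2 .
\end{equation}

We compare these sums one $\Gamma$-orbit of sets at a time. Translation invariance gives $\psi_{x^{-1}A}(y)=\psi_A(xy)$. The stabilizer of $A$ has some finite order $\sigma$, because $\Gamma$ acts freely on the vertices. The orbit of $A$ therefore contributes
\[
\frac1\sigma\sum_{x\in\Gamma}\psi_A(x)^2\qquad\text{and}\qquad\frac1\sigma\sum_{x\in\Gamma}\sum_{s\in\cS}\big(\psi_A(x)-\psi_A(xs)\big)^2
\]
to the two sums in \eqref{eq:twosums}. The function $\psi_A$ is supported in the ball of radius $n$ about any vertex of $A$. So the second contribution is at least $\lambda_\Gamma(n)$ times the first, and summing over orbits completes the proof.
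\end{proof}

\begin{prop}\label{prop:group}
There is a quotient $\Delta$ of $\Lambda$, of subexponential growth, such that $\lambda_\Delta(n)\ge48/\omega(n)$ for all large $n$.
\end{prop}

\begin{proof}
Say that two quotients of $\Lambda$ \emph{agree up to $m$} if the same words of length at most $m$ are trivial in both.

A word of length $m$ can be reduced in $\Lambda$ to one that alternates between $s_0$ and $\{s_1,s_2,s_3\}$, and so has at most $\lceil m/2\rceil$ letters of the second kind. It is trivial in $R(L)$ exactly when it has an even number of letters $s_0$ and its two coordinates are trivial in $L$. These coordinates are words of length at most $\lceil m/2\rceil$ that do not depend on $L$. Iterating, we obtain the first two of the following facts.
\begin{enumerate}
\item If $L$ and $L'$ agree up to $m$, then so do $R^k(L)$ and $R^k(L')$.
\item If the four generators are nontrivial in $L$, then $R^k(L)$ agrees with $R^k(\Grig)=\Grig$ up to $2^k$.
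\item $R^k(\Lambda)$ is nonamenable.
\end{enumerate}
For the third, consider the subgroup of $R(L)$ generated by $s_1,s_2,s_3$ and their conjugates by $s_0$. It projects onto the first factor $L$, so $R$ preserves nonamenability.

By Theorem~\ref{thm:kesten}, $\mu_k=\inf_n\lambda_{R^k(\Lambda)}(n)$ is positive. Choose integers $1\le r_1<r_2<\cdots$ with $\omega(r_k)\ge48/\mu_{k+1}$. By residual finiteness, there is a finite quotient $L_k$ that agrees with $\Lambda$ up to $2r_k+3$. The groups $R^k(L_k)$ are finite. Let $\Delta_k$ be the subgroup of $\prod_{j\ge k}R^j(L_j)$ generated by the four diagonal elements $(s_i,s_i,\dots)$, and let $\Delta=\Delta_1$.

We first check the growth. For each $k$, the group $\Delta$ maps onto $\Delta_k$ with finite kernel. By fact 2, $\Delta_k$ agrees with $\Grig$ up to $2^k$, so their balls of radius $2^{k-1}$ have the same size. Growth functions of groups are submultiplicative, and hence
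\[
\lim_{r\to\infty}\frac{\log V_\Delta(r)}r\le\frac{\log V_\Grig(2^{k-1})}{2^{k-1}} .
\]
The right side tends to $0$ as $k\to\infty$, by Theorem~\ref{thm:grig}.

Next let $n\le r_k$, and let $\psi$ be supported in a ball of radius $n$ in $\Delta$. For $y\in R^k(L_k)$, let $\bar\psi(y)$ be the $\ell^2$ norm of $\psi$ on the fiber over $y$. Then $\bar\psi$ is supported in a ball of radius $n$ and has the same $\ell^2$ norm as $\psi$. By the triangle inequality, its Dirichlet sum is at most that of $\psi$. By fact 1, the balls of radius $n+1$ in $R^k(L_k)$ and $R^k(\Lambda)$ are isomorphic as labeled graphs. It follows that $\lambda_\Delta(n)\ge\mu_k$. In particular, for $r_k<n\le r_{k+1}$,
\[
\lambda_\Delta(n)\ge\mu_{k+1}\ge48/\omega(r_k)\ge48/\omega(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Let $\Gamma=\Delta\times\Z$, with the six generators $(s_i,0)$ and $(1,\pm1)$. This group has subexponential growth. Its Cayley graph has no dead ends, since one can always move outward in the second coordinate. Applying the definition of $\lambda_\Delta$ on each slice $\Delta\times\{j\}$ gives $\lambda_\Gamma(n)\ge\lambda_\Delta(n)$. By Propositions~\ref{prop:spectral} and \ref{prop:group}, for all large $n$,
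\[
\Var Z_n\le\frac{48\,\E t_e^2}{\lambda_\Delta(n)}\le\omega(n)\,\E t_e^2 .\qedhere
\]
\end{proof}

\section{Open questions}

Groups of subexponential growth are amenable, so $\lambda_\Gamma(n)\to0$ and Proposition~\ref{prop:spectral} cannot give bounded variance for them. The proof of Theorem~\ref{thm:tight}, for its part, relies on the exact recursions \eqref{eq:ser} and \eqref{eq:par}.

\begin{question}\label{q:cayley}
Is there a Cayley graph of subexponential growth that is tight for exponential weights?
\end{question}

The root of our graph plays a special role: branches that separate near it never meet again. An intermediate problem is to remove this feature.

\begin{question}
Is there a bounded-degree graph of subexponential growth on which, for exponential weights, $\Var Z_n$ is bounded uniformly in both $n$ and the root?
\end{question}

\end{document}
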